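\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,enumitem}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\vm}{v_\mathrm{m}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator*{\argmin}{arg\,min}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

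\title{Soft crawlers in the plane:\\ well-posedness and motility with finite rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the quasistatic crawling, under dry friction, of an elastic body that is free to translate and rotate in the plane. The body may be a network of springs, or a rod or a sheet with a finite-strain, second-gradient energy. Because of rotation invariance, the energy is not convex, not even locally along the motion.

When friction is small compared to stiffness, we prove that Lipschitz solutions exist for all times and for actuations of any amplitude, also if the anisotropy of friction is carried by the body. For elliptic friction laws fixed in the substrate, including isotropic Coulomb friction, we prove uniqueness under a geometric condition that every embedded sheet satisfies. The proof rests on a branching criterion, valid for any stiffness. We then derive the kinematic model of planar locomotion, construct relative-periodic motions, and show that a rod or a sheet with two control parameters can reach exactly any position and orientation on an isotropic floor.
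\end{abstract}

\section{Introduction}

A soft crawler is an elastic body that lies on a rough substrate and moves by changing its natural shape. If inertia is negligible and friction is dry, its configuration $x$ obeys the rate-independent force balance
\begin{equation}\label{eq:RIS}
0\in\epsilon\,\partial_v\RR(a(t),x(t);\dot x(t))+D_x\EE(a(t),x(t)).
\end{equation}
Here $a$ is the actuation, $\EE$ the elastic energy, $\RR$ the dissipation potential, and $\epsilon>0$ the ratio of friction to stiffness. The body is not clamped anywhere, so it is friction that has to determine its position.

Gidoni \cite{Gid18} proved that this problem is well posed when $\EE$ is quadratic and invariant under translations, provided that each rate of shape change selects a single net velocity of least dissipation. This is his condition $(*)$. In Section~3.5 of that paper he singles out planar crawlers as a much harder class. In his framework the orientation has to be counted as part of the shape, and friction produced by hairs or scales, which turn with the body, is not covered.

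The purpose of this paper is to treat the planar problem with the full group of rigid motions. Our results are the following.
\begin{itemize}
\item For small $\epsilon$, problem \eqref{eq:RIS} has a global Lipschitz solution (Theorem~\ref{th:exist}). The friction law may depend on the state, and the threshold on $\epsilon$ does not depend on the duration of the motion.
\item For elliptic friction laws and any $\epsilon$, two solutions can separate only if the Hessian of the energy has a non-positive direction that is aligned with the friction force at every point where it does not vanish (Theorem~\ref{th:branch}).
\item For small $\epsilon$ the solution is therefore unique under a planar version of $(*)$ (Theorem~\ref{th:unique}, our main result). This condition holds for every embedded sheet, and for every rod that is a graph over a line and has isotropic friction (Lemma~\ref{lem:cont}).
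\item As $\epsilon\to0$, solutions converge to those of the model with prescribed shape (Theorem~\ref{th:limit}). For isotropic friction, each periodic gait has a relative-periodic solution (Theorem~\ref{th:periodic}), and two control parameters suffice to steer a rod or a sheet anywhere (Theorem~\ref{th:control}).
\end{itemize}
The assumption on $\epsilon$ serves to prevent friction from buckling the body. We do not prove uniqueness for anisotropy carried by the body, we do not treat continuous bodies without a second-gradient term, and we do not claim that relative-periodic solutions are attractive.

\paragraph{Rotations and the loss of convexity}
Identify the plane with $\Cx$, and let $\epsilon f=-D_x\EE$ be the elastic force. Differentiating twice the identity $\EE(a,e^{i\theta}x)=\EE(a,x)$ gives
\[
\scal{D_x^2\EE(a,x)\,ix}{ix}=-\epsilon\scal{f}{x}.
\]
Hence the Hessian has a negative direction whenever the crawler is compressed on average, however small $\epsilon$ is. The same phenomenon is familiar in the traction problem of finite elasticity \cite{MPT19}. Eliminating the rigid motion, as in \cite{Gid18}, leaves a dissipation potential that depends on the shape and is not smooth.

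We show instead that friction controls the unstable direction. The set of admissible friction forces is preserved by pointwise rotations of the force and, up to the friction coefficient, by translations along the body. Each of these symmetries yields a linear functional of the difference of two solutions that is almost conserved. Together with a finite propagation property of the sticking zone, they force any incipient difference to be aligned with the friction force.

\paragraph{Earlier work}
Rectilinear soft crawlers have been studied with regard to optimal control \cite{CG21}, stabilization \cite{CGV22} and the vanishing-inertia limit \cite{GR21}. In these papers the energy is convex in a linear shape variable. For planar locomotion with dry friction, the works known to us prescribe the shape or the internal forces. This is the case for three-point and multi-link systems \cite{BFC14,Che00} and for the largely numerical studies of snakes \cite{Alb19,Hu09}. An elastic crawler with Euclidean symmetry is analysed in \cite{EJ16}, with viscous friction and inertia.

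The basic uniqueness theorem for rate-independent systems, due to Mielke and Theil \cite{MT04}, requires a smooth, uniformly convex energy. So do its extensions to state-dependent dissipation \cite{BKS04,MR07}, which need further smoothness assumptions. The strong solutions of Rindler, Schwarzacher and S\"uli \cite{RSS17} satisfy Dirichlet conditions, and are unique as long as the total energy remains convex.

We borrow several ideas. The Lipschitz estimate for incremental minimizers and the function $\gamma$ in the proof of Theorem~\ref{th:branch} come from \cite{MT04}. Lemma~\ref{lem:stick} uses the local energy method for higher order equations \cite{Ber86}, with a Stampacchia iteration. Theorem~\ref{th:branch} is in the spirit of Hill's exclusion criterion \cite{Hil58}, but it concerns the evolution itself rather than the rate problem. Moving one small part of the body at a time, as in Section~\ref{sec:control}, is the classical strategy for slow multi-link motions \cite{Che00}.

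\section{Crawling in the plane}

\subsection{A general formulation}

We write $u\cdot v=\operatorname{Re}(u\bar v)$ for $u,v\in\Cx$. The body $\Omega$ is of one of two kinds.
\begin{itemize}
\item In \emph{discrete} models, $\Omega$ is a finite set with the counting measure and the discrete topology, and $X=\Cx^\Omega$.
\item In \emph{continuous} models, $\Omega\subset\R^d$ is a bounded, connected, open Lipschitz set and $X=H^2(\Omega;\Cx)$. We speak of a \emph{rod} if $d=1$ and of a \emph{sheet} if $d=2$.
\end{itemize}
An element $x\in X$ assigns to each point of the body its position. We denote by $(\cdot,\cdot)$ and $\norm\cdot$ the usual Hermitian product and norm of $X$, by $\norm\cdot_1$ the $L^1$ norm, and by $\pi(x)$ the mean value of $x$. Derivatives, duals and orthogonality refer to the real Hilbert structure. A bounded function $f$ acts on $X$ by $\scal fw=\int_\Omega f\cdot w$. Note that $X$ embeds compactly in $C(\overline\Omega)$.

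The group $G$ of rigid motions $g=(\theta,y)$ acts by $gx=e^{i\theta}x+y$. The rigid velocities at $x$ form the space
\[
Y(x)=\{b+i\alpha x:\ b\in\Cx,\ \alpha\in\R\}.
\]
The actuation takes values in a compact metric space $P$, whose distance we write as $\abs{a-a'}$. An \emph{input} is a $1$-Lipschitz curve $a\colon[0,T]\to P$. By rate-independence, the value of the Lipschitz constant is immaterial. We assume the following on the energy.
\begin{enumerate}[label=(E\arabic*)]
\item $\EE(a,\cdot)\in C^2(X)$, and both $D\EE=D_x\EE$ and $\A=D^2_x\EE$ are Lipschitz continuous in $(a,x)$ on bounded sets.
\item $\EE(a,gx)=\EE(a,x)$ for every $g\in G$.
\item There are $\kappa>0$ and a Lipschitz map $q\colon P\to X$, the \emph{natural shape}, such that each $q(a)$ is non-constant, $\pi(q(a))=0$, $D\EE(a,q(a))=0$ and
\[
\scal{\A(a,q(a))w}{w}\ge\kappa\dist(w,Y(q(a)))^2\qquad\text{for every $w\in X$.}
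\]
\end{enumerate}
Unless stated otherwise, $c$ and $C$ are positive constants that do not depend on $\epsilon$, on the input or on the initial point. On the dissipation we assume:
\begin{enumerate}[label=(R\arabic*)]
\item $\RR(a,x;\cdot)$ is convex and positively $1$-homogeneous, with $c\norm v_1\le\RR(a,x;v)\le C\norm v_1$.
\item $\abs{\RR(a,x;v)-\RR(a',x';v)}\le C(\abs{a-a'}+\norm{x-x'})\norm v$.
\end{enumerate}
By (R1), the elements of $\CC(a,x):=\partial_v\RR(a,x;0)$ are functions bounded by $C$.

A \emph{solution} is a Lipschitz curve $x\colon[0,T]\to X$ satisfying \eqref{eq:RIS} almost everywhere. In terms of $f(t):=-\epsilon^{-1}D\EE(a(t),x(t))$, this means
\begin{equation}\label{eq:sol}
f(t)\in\CC(a(t),x(t))\ \text{ for all $t$},\qquad \scal{f(t)}{\dot x(t)}=\RR(a(t),x(t);\dot x(t))\ \text{ for a.e.\ $t$}.
\end{equation}
By (E2), $f(t)$ vanishes on $Y(x(t))$. This is the balance of forces and torques.

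Let $\Delta_a(x)=\min_{g\in G}\norm{x-gq(a)}$. When $\Delta_a(x)$ is small, the minimum is attained only at
\[
g=\bigl(\arg(x,q(a)),\,\pi(x)\bigr),
\]
which we call the \emph{placement} of $x$. It is a Lipschitz function of $(a,x)$.

\begin{lemma}\label{lem:basic}
There is $r>0$ such that the following hold whenever $\bar x\in Gq(a)$ and $\norm{x-\bar x}\le r$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\scal{\A(a,x)w}{w}\ge c\norm w^2-C\norm w_1^2$ for every $w\in X$.
\item $\EE(a,x)-\EE(a,q(a))\ge c\Delta_a(x)^2$ and $\Delta_a(x)\le C\norm{D\EE(a,x)}$.
\item Suppose that $\norm{x'-\bar x}\le r$ and that, for some $(a'',x'')$, the set $\partial_v\RR(a'',x'';w)$ contains an element $f$ vanishing on $Y(x')$. Then $\scal{\A(a,x)w}{w}\ge c\norm w^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (E1)--(E3),
\begin{equation}\label{eq:near}
\scal{\A(a,x)w}{w}\ge\kappa\dist(w,Y(\bar x))^2-Cr\norm w^2 .
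\end{equation}
The norms $\norm\cdot$ and $\norm\cdot_1$ are equivalent on $\Span_\Cx(1,q(a))\supset Y(\bar x)$, uniformly in $a$. Hence
\begin{equation}\label{eq:equiv}
\norm w\le C\bigl(\dist(w,Y(\bar x))+\norm w_1\bigr),
\end{equation}
and (a) follows for small $r$. For (b), take as $\bar x$ the nearest point of $Gq(a)$. Then $x-\bar x\perp Y(\bar x)$, and we integrate \eqref{eq:near} along the segment from $\bar x$ to $x$.

For (c), let $b+i\alpha\bar x$ be the projection of $w$ on $Y(\bar x)$, so that $\abs\alpha\le C\norm w$. Then
\[
c\norm w_1\le\scal fw=\scal f{w-b-i\alpha x'}\le C\dist(w,Y(\bar x))+Cr\norm w .
\]
For small $r$, \eqref{eq:equiv} gives $\norm w\le C\dist(w,Y(\bar x))$, and we conclude by \eqref{eq:near}.
\end{proof}

We fix such an $r$, small enough for the placement to be defined when $\Delta_a(x)\le r$. An initial point $x_0$ is \emph{admissible} if $\Delta_{a(0)}(x_0)\le r$ and $-D\EE(a(0),x_0)\in\epsilon\,\CC(a(0),x_0)$. For instance, every point of $Gq(a(0))$ is admissible.

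\subsection{Existence of the solution}

\begin{theorem}\label{th:exist}
Assume \textup{(E1)--(E3)}, \textup{(R1)} and \textup{(R2)}. There are $\epsilon_0,K>0$ such that, for $\epsilon\le\epsilon_0$, problem \eqref{eq:RIS} has a solution for every input and every admissible initial point. Every solution with an admissible initial point satisfies
\begin{equation}\label{eq:apriori}
\Delta_{a(t)}(x(t))\le K\epsilon\quad\text{for all $t$},\qquad \norm{\dot x(t)}\le K\quad\text{for a.e.\ $t$}.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: the scheme.} Let $\tau=T/n\le\epsilon$, $a_j=a(j\tau)$ and $x^{-1}=x^0=x_0$. We construct points $x^j$ such that, writing $\RR_j=\RR(a_j,x^{j-1};\cdot)$ and $w^j=x^j-x^{j-1}$,
\begin{equation}\label{eq:scheme}
\Delta_{a_j}(x^j)\le r,\qquad f^j:=-\epsilon^{-1}D\EE(a_j,x^j)\in\partial\RR_j(w^j).
\end{equation}
This holds for $j=0$. Suppose that it holds for $j$. By Lemma~\ref{lem:basic}(b) there is $\bar x\in Gq(a_{j+1})$ with $\norm{x^j-\bar x}\le C\epsilon$, where $C$ does not depend on $j$. Let $x^{j+1}$ minimize
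\[
x\mapsto\EE(a_{j+1},x)+\epsilon\RR_{j+1}(x-x^j)\qquad\text{on the ball }\norm{x-\bar x}\le r .
\]
A minimizer exists, because by Lemma~\ref{lem:basic}(a) this functional is the sum of a continuous convex function and a weakly continuous one. Comparison with $\bar x$ gives
\[
c\Delta_{a_{j+1}}(x^{j+1})^2+c\epsilon\norm{w^{j+1}}_1\le C\epsilon^2 .
\]
The point of $Gq(a_{j+1})$ nearest to $x^{j+1}$ is therefore within $C\epsilon$ of $\bar x$ in $L^1$. The same is true in $X$, since both points lie in $\Span_\Cx(1,q(a_{j+1}))$. Thus $\norm{x^{j+1}-\bar x}\le C\epsilon<r$, the constraint is inactive, and \eqref{eq:scheme} holds for $j+1$.

\emph{Step 2: Lipschitz bound.} We apply Lemma~\ref{lem:basic}(c) to $w=w^{j+1}$, with $x'=x^{j+1}$, along the segment from $x^j$ to $x^{j+1}$:
\begin{align*}
c\norm w^2&\le\scal{D\EE(a_{j+1},x^{j+1})-D\EE(a_{j+1},x^j)}{w}\le\epsilon\scal{f^j-f^{j+1}}{w}+C\tau\norm w\\
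&\le\epsilon\bigl(\RR_j(w)-\RR_{j+1}(w)\bigr)+C\tau\norm w\le C(\tau+\epsilon\norm{w^j})\norm w .
\end{align*}
For small $\epsilon$, induction gives $\norm{w^j}\le C\tau$ for all $j$.

\emph{Step 3: passage to the limit.} The piecewise affine interpolants $x_n$ are equi-Lipschitz. Fix $t$. Along a subsequence, the functions $x_n(t)$ converge uniformly on $\Omega$ and stay within $r$ of a single point of $Gq(a(t))$. Since the $f^j$ are uniformly bounded functions, Lemma~\ref{lem:basic}(a) gives
\[
c\norm{x_n(t)-x_m(t)}^2\le C\norm{x_n(t)-x_m(t)}_1+o(1)\to0 .
\]
By the Arzel\`a--Ascoli theorem, a subsequence of $x_n$ converges in $C([0,T];X)$ to a Lipschitz curve $x$, and $\dot x_n\rightharpoonup\dot x$ in $L^2(0,T;X)$. The piecewise constant interpolants $f_n$ of the $f^j$ converge uniformly in $X^*$ to $f=-\epsilon^{-1}D\EE(a,x)$. By (R2) we get $f(t)\in\CC(a(t),x(t))$, and by lower semicontinuity
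\[
\int_0^T\RR(a,x;\dot x)\dd t\le\liminf_n\int_0^T\scal{f_n}{\dot x_n}\dd t=\int_0^T\scal f{\dot x}\dd t .
\]
The opposite inequality holds pointwise between the integrands, so \eqref{eq:sol} follows.

\emph{Step 4: estimates for every solution.} The first bound in \eqref{eq:apriori} follows from Lemma~\ref{lem:basic}(b) and continuity, if $K\epsilon<r$. For a.e.\ $t$ and all $s<t$, \eqref{eq:sol} and (R2) give
\[
\scal{f(s)-f(t)}{\dot x(t)}\le C\bigl(t-s+\norm{x(t)-x(s)}\bigr)\norm{\dot x(t)} .
\]
Dividing by $t-s$ and letting $s\uparrow t$, we find $\scal{\A\dot x}{\dot x}\le C\norm{\dot x}+C\epsilon\norm{\dot x}^2$. Lemma~\ref{lem:basic}(c) yields the second bound.
\end{proof}

\subsection{Uniqueness of the solution}

We now make the model more specific.
\begin{enumerate}[label=(F)]
\item The friction law is \emph{elliptic}:
\[
\RR(a;v)=\int_\Omega\mu(a,\xi)\,\psi(v(\xi))\dd\xi,\qquad\psi(v)=\abs{Mv}+\beta\cdot v .
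\]
Here $M$ is an invertible real $2\times2$ matrix, $\psi(v)>0$ for $v\ne0$, and $\mu\ge c$ is Lipschitz in $a$. Friction is \emph{isotropic} if $\psi(v)=\abs v$.
\end{enumerate}
\begin{enumerate}[label=(G)]
\item In continuous models, for some $\nu>0$,
\[
\EE(a,x)=\int_\Omega\frac\nu2\sum_{j,k}\Bigl|\partial_j\partial_kx-\sum_l\Gamma^l_{jk}(a,\xi)\,\partial_lx\Bigr|^2+W(a,\xi,\nabla x)\dd\xi .
\]
The complex coefficients $\Gamma^l_{jk}$, the density $W(a,\xi,F)$ and $\mu$ are smooth in $\xi\in\overline\Omega$ and in $F$. They and all their derivatives in $(\xi,F)$ are Lipschitz in $a$, with bounds and Lipschitz constants growing at most polynomially in $F$.
\end{enumerate}
Assumption (F) implies (R1) and (R2), and (G) implies (E1) because $H^2\subset W^{1,p}$ for all $p<\infty$. No convexity is required of $W$. The vector $\beta$ is the planar counterpart of having different forward and backward friction coefficients. Under (F),
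\[
\CC(a)=\{\mu(a,\cdot)(\beta+M^Tp):\ \abs p\le1\text{ a.e.\ in }\Omega\}.
\]

\begin{defin}
A force $f\in\CC(a)$ is \emph{aligned} with $w\in X$ if, for each connected component $U$ of $\{\xi\in\Omega:w(\xi)\ne0\}$, there is a sign $\sigma\in\{1,-1\}$ such that $f=\mu\nabla\psi(\sigma w)$ a.e.\ in $U$.
\end{defin}

For isotropic friction this reads $f=\pm\mu\,w/\abs w$, with a constant sign on each component. Our uniqueness condition involves only the natural shapes and the friction law.
\begin{enumerate}[label=$(\star)$]
\item \emph{For every $a\in P$ and $\bar x\in Gq(a)$, no force $f\in\CC(a)$ vanishing on $Y(\bar x)$ is aligned with a non-zero element of $Y(\bar x)$.}
\end{enumerate}

\begin{theorem}\label{th:unique}
Assume \textup{(E1)--(E3)}, \textup{(F)}, \textup{(G)} and $(\star)$. There is $\epsilon_1>0$ such that, for $\epsilon\le\epsilon_1$, problem \eqref{eq:RIS} has exactly one solution for every input and every admissible initial point. This solution depends continuously, in $C([0,T];X)$, on the initial point and on the input, the latter with the uniform topology.
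\end{theorem}

\begin{proof}
We use the following criterion, whose proof comes next. It requires neither (E2), nor (E3), nor any smallness.

\begin{theorem}\label{th:branch}
Assume \textup{(E1)}, \textup{(F)} and \textup{(G)}, and let $\epsilon>0$. Let $x_1\ne x_2$ be two solutions with the same input and the same initial point, and let $[0,t_0]$ be the largest initial interval on which they coincide. Then there is $w\in X\setminus\{0\}$ such that
\[
\scal{\A(a(t_0),x_1(t_0))w}{w}\le0
\]
and the common force $f(t_0)$ is aligned with $w$.
\end{theorem}

Suppose that uniqueness fails along a sequence $\epsilon_n\to0$. Theorem~\ref{th:branch} and \eqref{eq:apriori} provide parameters $a_n$, states $x_n$ with $\Delta_{a_n}(x_n)\le K\epsilon_n$, unit vectors $w_n$ with $\scal{\A(a_n,x_n)w_n}{w_n}\le0$, and forces $f_n\in\CC(a_n)$ that vanish on $Y(x_n)$ and are aligned with $w_n$.

After translations, and along a subsequence, we have $a_n\to a$, $x_n\to\bar x\in Gq(a)$ and $f_n\to f$ weakly-$*$ in $L^\infty$. Then $f\in\CC(a)$ and $f$ vanishes on $Y(\bar x)$. By (E1)--(E3), $\dist(w_n,Y(\bar x))\to0$. We may thus assume that $w_n$ converges in $X$, hence uniformly, to a unit vector $\rho\in Y(\bar x)$.

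Let $U$ be a component of $\{\rho\ne0\}$, and fix $\xi_0\in U$. Along a further subsequence, the sign $\sigma$ of the component of $\{w_n\ne0\}$ containing $\xi_0$ does not depend on $n$. Each connected compact subset of $U$ containing $\xi_0$ lies in that component for large $n$, and such sets exhaust $U$. Therefore $f=\mu\nabla\psi(\sigma\rho)$ on $U$. So $f$ is aligned with $\rho$, contradicting $(\star)$.

Finally, consider solutions whose inputs and initial points converge. By \eqref{eq:apriori}, Step~3 of the proof of Theorem~\ref{th:exist} applies to them. Every subsequence thus has a further subsequence converging to a solution of the limit problem, and this solution is unique.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:branch}]
Here constants may depend on $\epsilon$, on the two solutions and on the test functions. We write
\[
\delta=x_1-x_2,\qquad v_j=\dot x_j,\qquad k_j=f_j/\mu=\beta+M^Tp_j .
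\]
The maps $f_j$, $k_j$ and $p_j$ are Lipschitz in time with values in $X^*$, and bounded in $L^\infty$. In particular they are weakly continuous in $L^2$. By \eqref{eq:sol} we have $\abs{p_j}\le1$ and $p_j\cdot Mv_j=\abs{Mv_j}$. Hence
\begin{equation}\label{eq:D}
\mathcal D(t):=\scal{f_1-f_2}{v_1-v_2}=\int_\Omega\mu\,\bigl(\psi(v_1)-k_2\cdot v_1\bigr)+\int_\Omega\mu\,\bigl(\psi(v_2)-k_1\cdot v_2\bigr),
\end{equation}
and both integrands are non-negative.

\emph{Step 1: the direction $w$.} The symmetric operator $A(t)=\int_0^1\A(a(t),x_2+s\delta)\dd s$ is Lipschitz in $t$ and satisfies $A\delta=-\epsilon(f_1-f_2)$. So $\gamma=\scal{A\delta}{\delta}$ obeys
\[
\dot\gamma\le-2\epsilon\mathcal D+C\norm\delta^2 .
\]
Choose $t_n\downarrow t_0$ with $m_n:=\norm{\delta(t_n)}=\max_{[t_0,t_n]}\norm\delta>0$. Then
\begin{equation}\label{eq:gamma}
\gamma(t_n)+2\epsilon\int_{t_0}^{t_n}\mathcal D\dd t\le C(t_n-t_0)\,m_n^2 .
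\end{equation}
Let $w$ be a weak limit of a subsequence of $w_n=\delta(t_n)/m_n$, and set $\A_0=\A(a(t_0),x_1(t_0))$. By \eqref{eq:gamma}, $\limsup\scal{\A_0w_n}{w_n}\le0$. We can write $\scal{\A_0u}{u}=\nu\norm u^2+N(u)$, with $N$ a weakly sequentially continuous quadratic form; in discrete models any $\nu>0$ will do. It follows that $\nu+N(w)\le0$. Since $\norm w\le1$, we conclude that $w\ne0$ and $\scal{\A_0w}{w}\le0$.

As $\abs{\gamma(t_n)}\le Cm_n^2$, estimate \eqref{eq:gamma} also gives $\int_{t_0}^{t_n}\mathcal D\le Cm_n^2$. By the Cauchy--Schwarz inequality, for every Lipschitz function $Q$,
\begin{equation}\label{eq:principle}
Q(t_0)=0\ \text{ and }\ \abs{\dot Q}\le C\bigl(\sqrt{\mathcal D}+\norm\delta\bigr)\qquad\Longrightarrow\qquad Q(t_n)/m_n\to0 .
\end{equation}
We apply this to two families of functions $Q$. We set $p=p_1(t_0)$ and $z=Mw$.

\emph{Step 2: rotating the force.} Let $\phi\in C_c^\infty(\Omega)$, or any real function in the discrete case, and let $Q=\int_\Omega\phi\,p_1\cdot iM\delta$. Since $p_1\cdot iMv_1=0$,
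\[
\dot Q=-\int_\Omega\phi\,p_1\cdot iMv_2+O(\norm\delta).
\]
Pointwise we have
\[
(p_1\cdot iMv_2)^2\le\abs{Mv_2}^2-(p_1\cdot Mv_2)^2\le2\abs{Mv_2}\bigl(\psi(v_2)-k_1\cdot v_2\bigr).
\]
By \eqref{eq:D}, the integral is $O(\sqrt{\mathcal D})$. Now \eqref{eq:principle} gives $\int_\Omega\phi\,p\cdot iz=0$ for every $\phi$. Therefore
\begin{equation}\label{eq:lambda}
p=\lambda\,z/\abs z\quad\text{a.e.\ on $\{w\ne0\}$},\qquad\text{with $\lambda$ real and $\abs\lambda\le1$.}
\end{equation}
In a discrete model, a point with $\abs\lambda<1$ would have $\abs{p_j(t)}<1$ for $t$ close to $t_0$. It would stay at rest in both solutions, so $w$ would vanish there. Hence $\lambda=\pm1$ and the proof is complete in this case. From now on the model is continuous.

\emph{Step 3: interior regularity.} By (G), each solution satisfies, in the sense of distributions,
\begin{equation}\label{eq:PDE}
\epsilon f=-\nu\Delta^2x-B(a,x).
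\end{equation}
Here $B(a,x)$ is the sum of $-\operatorname{div}W_F(a,\xi,\nabla x)$ and of a linear differential operator of order at most three, with smooth coefficients, applied to $x$. The map $B\colon P\times X\to H^{-1}(\Omega)$ is Lipschitz on bounded sets.

Since $f$ is bounded, interior estimates for $\Delta^2$ give $x\in H^3_{\rm loc}$. Then $B\in L^2_{\rm loc}$ and $x\in H^4_{\rm loc}$; then $B\in L^4_{\rm loc}$ and $x\in W^{4,4}_{\rm loc}$. All the bounds are uniform in time. By compactness of the embedding $W^{4,4}\subset C^3$, the map $t\mapsto x(t)$ is continuous in $C^3_{\rm loc}$. Thus $t\mapsto B(a(t),x(t))$ is continuous in $C^0_{\rm loc}$.

\emph{Step 4: translating the force along the body.} Let $0\le\phi\in C^\infty_c(\Omega)$ and let $\partial$ be the derivative in a coordinate direction $e$. We claim that, for a.e.\ $t$,
\begin{equation}\label{eq:shift}
\Bigl|\int_\Omega k_1\cdot\partial(\phi v_2)\Bigr|+\Bigl|\int_\Omega k_2\cdot\partial(\phi v_1)\Bigr|\le C\sqrt{\mathcal D}.
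\end{equation}
Extend $k_1$ and $\phi v_2$ by zero to $\R^d$. Then $k_1(\xi)\cdot u\le\psi(u)$ for a.e.\ $\xi\in\R^d$ and all $u\in\Cx$. So for every $h\in\R$,
\[
\int_{\R^d}k_1(\xi)\cdot(\phi v_2)(\xi-he)\dd\xi\le\int_\Omega\phi\,\psi(v_2).
\]
Since $\phi v_2$ is bounded in $H^2(\R^d)$, Taylor's formula and \eqref{eq:D} give
\[
-h\int_\Omega k_1\cdot\partial(\phi v_2)\le\int_\Omega\phi\,\bigl(\psi(v_2)-k_1\cdot v_2\bigr)+Ch^2\le C\mathcal D+Ch^2 .
\]
Optimizing in $h$, and then exchanging the indices, we obtain \eqref{eq:shift}.

Now let $Q=\int_\Omega k_1\cdot\partial(\phi\delta)$ and $Lu=\mu^{-1}\partial(\phi u)$. The function $\partial(\phi\delta)$ is bounded in $H^2_0$, by Step~3, and Lipschitz in time with values in $L^2$. Hence $Q$ is Lipschitz and, for a.e.\ $t$,
\begin{equation}\label{eq:Qdot}
\dot Q=\scal{\dot f_1}{L\delta}+\int_\Omega k_1\cdot\partial\bigl(\phi(v_1-v_2)\bigr)+O(\norm\delta).
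\end{equation}
The first term involves three derivatives of $\delta$, and we have to move one of them to $v_1$. We use \eqref{eq:PDE}, the Lipschitz continuity of $B$, and the bound $\norm{Lu}_{H^1}\le C\norm u$. They give
\begin{align*}
\epsilon\scal{\dot f_1}{L\delta}&=-\nu\int_\Omega\Delta v_1\cdot\Delta L\delta+O(\norm\delta),\\
\epsilon\int_\Omega(f_1-f_2)\cdot Lv_1&=-\nu\int_\Omega\Delta^2\delta\cdot Lv_1+O(\norm\delta).
\end{align*}
Moreover, for every $v\in X$,
\begin{equation}\label{eq:comm}
\Bigl|\int_\Omega\Delta v\cdot\Delta L\delta+\int_\Omega\Delta^2\delta\cdot Lv\Bigr|\le C\norm v\,\norm\delta .
\end{equation}
Indeed, for smooth $v$ the second integral equals $\int\Delta\delta\cdot\Delta Lv$. The terms with third derivatives then add up to
\[
\int_\Omega\frac\phi\mu\,\partial(\Delta v\cdot\Delta\delta)=-\int_\Omega\partial\Bigl(\frac\phi\mu\Bigr)\Delta v\cdot\Delta\delta ,
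\]
and the general case follows by density. Consequently
\[
\scal{\dot f_1}{L\delta}=\int_\Omega(k_2-k_1)\cdot\partial(\phi v_1)+O(\norm\delta),
\]
and \eqref{eq:Qdot} becomes
\[
\dot Q=\int_\Omega k_2\cdot\partial(\phi v_1)-\int_\Omega k_1\cdot\partial(\phi v_2)+O(\norm\delta).
\]
By \eqref{eq:shift}, we may apply \eqref{eq:principle}. Since $k_1(t_n)\rightharpoonup k_1(t_0)$ and $\partial(\phi w_n)\to\partial(\phi w)$ in $L^2$, we get $\int k_1(t_0)\cdot\partial(\phi w)=0$. The constant $\beta$ does not contribute, so $\int p\cdot\partial(\phi z)=0$. By linearity this holds for all $\phi\in C_c^\infty(\Omega)$, which means that
\[
\partial(p\cdot z)=p\cdot\partial z\qquad\text{in the sense of distributions.}
\]
On the open set $\{w\ne0\}$, by \eqref{eq:lambda}, this reads $\nabla(\lambda\abs z)=\lambda\nabla\abs z$. There $\abs z$ is continuous, positive and of class $H^1$. Thus $\lambda=(\lambda\abs z)/\abs z$ belongs to $H^1_{\rm loc}$ and has zero gradient. We have proved that $\lambda$ is constant on each component of $\{w\ne0\}$.

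\emph{Step 5: saturation.} It remains to exclude $\abs\lambda<1$. This follows from the next lemma, which we prove below.

\begin{lemma}\label{lem:stick}
Let $x$ be a solution of a continuous model satisfying \textup{(F)} and \textup{(G)}, with force $f=\mu(\beta+M^Tp)$. Suppose that $\abs{p(t_0)}\le\lambda_0<1$ a.e.\ on a ball $B_{2R}\Subset\Omega$. Then there is $t_1>t_0$ such that $x(t)=x(t_0)$ on the concentric ball $B_R$ for all $t\in[t_0,t_1]$.
\end{lemma}

If $\abs\lambda<1$ on a component of $\{w\ne0\}$, we apply the lemma to $x_1$ and $x_2$ on a ball inside it. Then $w_n=0$ on $B_R$ for large $n$, hence $w=0$ on $B_R$, which is absurd. So $\lambda=\sigma\in\{1,-1\}$ on each component, and there $f(t_0)=\mu(\beta+\sigma M^Tz/\abs z)=\mu\nabla\psi(\sigma w)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stick}]
Let $u(t)=x(t)-x(t_0)$ and $v=\dot u$. On $B_{2R}$ we have
\[
f(t)\cdot v=\mu(a(t))\psi(v),\qquad f(t_0)\cdot v\le\mu(a(t_0))\bigl(\psi(v)-(1-\lambda_0)\abs{Mv}\bigr).
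\]
Thus $(f(t)-f(t_0))\cdot v\ge c\abs v$ for $t$ close to $t_0$. By Step~3 above, $\epsilon(f(t)-f(t_0))+\nu\Delta^2u(t)$ tends to zero uniformly on $B_{2R}$ as $t\downarrow t_0$. If $t_1-t_0$ is small, it follows that
\begin{equation}\label{eq:local}
c\abs v+v\cdot\Delta^2u\le0\qquad\text{a.e.\ in }(t_0,t_1)\times B_{2R}.
\end{equation}
Set $J(s)=\int_{t_0}^{t_1}\int_{B_s}\abs v$. For $R\le s<s'\le2R$, choose $0\le\phi\in C_c^\infty(B_{s'})$ equal to $1$ on $B_s$, with $\abs{\nabla\phi}+\abs{\Delta\phi}\le C(s'-s)^{-2}$. We have
\[
\int\phi\,v\cdot\Delta^2u=\frac12\frac{\mathrm d}{\mathrm dt}\int\phi\abs{\Delta u}^2-\int v\cdot\Bigl(2\sum_j\partial_j\phi\,\partial_j\Delta u+\Delta\phi\,\Delta u\Bigr).
\]
Multiplying \eqref{eq:local} by $\phi$, integrating, and using $u(t_0)=0$, we find
\[
J(s)\le C(s'-s)^{-2}J(s')\sup_{t_0\le t\le t_1}\norm{u(t)}_{C^3(B_{s'})} .
\]
Now $\norm{u(t)}_{L^1(B_{s'})}\le J(s')$, and $u$ is bounded in $W^{4,4}(B_{2R})$. By the Gagliardo--Nirenberg inequality, the supremum is at most $CJ(s')^\eta$ for some $\eta=\eta(d)>0$. The numbers $J_n=J(R+2^{-n}R)$ therefore satisfy
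\[
J_{n+1}\le C\,4^nJ_n^{1+\eta},
\]
with $C$ independent of $t_1$. Since $J_0\le C(t_1-t_0)$, for $t_1$ close to $t_0$ induction gives $J_n\le4^{-n/\eta}J_0$. Hence $J(R)=0$.
\end{proof}

\begin{remark}[Relation with condition $(*)$]\label{rem:star}
Condition $(\star)$ implies that $\RR(a;\cdot)$ has a single minimizer on each affine space $v+Y(\bar x)$. This is condition $(*)$ of \cite{Gid18}, with rigid motions in place of translations.

Indeed, let $v$ and $v+\rho$ be minimizers. There is $f\in\partial\RR(a;v)$ vanishing on $Y(\bar x)$, and then also $f\in\partial\RR(a;v+\rho)$. So $Mv$ and $M(v+\rho)$ are non-negative multiples of $p$. On $\{\rho\ne0\}$ this gives $v=s\rho$, with $s$ continuous and never in $(-1,0)$. Hence $f$ is aligned with $\rho$, and $(\star)$ forces $\rho=0$.

In discrete models the two conditions are equivalent. If $f$ violates $(\star)$ with $\rho$ and signs $\sigma(\xi)$, then $2\sigma\rho$ and $2\sigma\rho+\rho$ are both minimizers.
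\end{remark}

\section{Planar crawlers: examples}

\subsection{Discrete models}

Consider contact points joined by springs, and let the rest lengths be the distances in a configuration $q(a)$:
\[
\EE(a,x)=\sum_{\{j,l\}}\tfrac12k_{jl}\bigl(\abs{x_j-x_l}-\abs{q_j(a)-q_l(a)}\bigr)^2 .
\]
We suppose that $q$ is Lipschitz and that the rest lengths are positive, and we smooth each term near $x_j=x_l$, a region that \eqref{eq:apriori} excludes. Then (E1) and (E2) hold, and (E3) says that the framework $q(a)$ is infinitesimally rigid for every $a$.

\begin{example}\label{ex:three}
Take three points joined in pairs, with the same isotropic friction. We claim that $(\star)$ holds if the triangle $q(a)$ is always non-degenerate and scalene. Suppose that a balanced force $f$ is aligned with a rigid velocity $\rho\ne0$.

If $\rho$ is a translation, three parallel forces of equal modulus have zero sum, which is impossible. If $\rho$ is a rotation about a vertex, the torque balance requires the two adjacent sides to be equal. Otherwise $\rho$ is a rotation about another point $O$. The three forces then have equal modulus, so they form angles of $2\pi/3$, and their lines of action meet at a point $O'$. Each of these lines is orthogonal to the segment joining its vertex to $O$, so the vertices lie on the circle with diameter $OO'$. By the inscribed angle theorem, the triangle is equilateral.
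\end{example}

Condition $(\star)$ cannot be dropped. Two points with equal isotropic friction, moving along their own axis, have infinitely many solutions for every $\epsilon$ \cite[Example~3.2]{Gid18}.

\subsection{Continuous models}\label{sec:cont}

Let $q(a)$ be a family of smooth embeddings of $\overline\Omega$ in the plane, with zero mean, and Lipschitz in $a$ with values in every $C^k(\overline\Omega)$. We obtain an energy with this natural shape by prescribing the corresponding metric:
\begin{equation}\label{eq:metric}
W(a,\xi,F)=\abs{F^TF-\nabla q^T\nabla q}^2,\qquad\partial_j\partial_kq=\sum_l\Gamma^l_{jk}\,\partial_lq .
\end{equation}
For a sheet, the $\Gamma^l_{jk}$ are the real Christoffel symbols defined by the second identity. For a rod, $\Gamma=q''/q'$ is complex, and its imaginary part describes the spontaneous curvature.

Assumptions (G) and (E2) are clear, and $q(a)$ has zero energy. The Hessian at $q(a)$ is non-negative. If $w$ is in its kernel, then
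\[
\nabla q^T\nabla w+\nabla w^T\nabla q=0,\qquad \partial_j\partial_kw=\sum_l\Gamma^l_{jk}\,\partial_lw .
\]
For a sheet, $w\circ q^{-1}$ then has a skew-symmetric gradient. For a rod, $w'/q'$ is an imaginary constant. In both cases $w\in Y(q(a))$. The Hessian is the sum of $\nu\norm w^2$ and a weakly continuous form, and $P$ is compact, so (E3) follows by the usual contradiction argument.

\begin{lemma}\label{lem:cont}
Assume \textup{(F)}, and let every $q(a)$ be injective.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For a sheet, $(\star)$ always holds.
\item For a rod $\Omega=(0,\ell)$ with isotropic friction, $(\star)$ fails if and only if there are $a\in P$ and $s_0\in\Omega$ such that $u=q(a)-q(a)(s_0)$ satisfies
\[
\int_0^{s_0}\mu\frac u{\abs u}=\int_{s_0}^\ell\mu\frac u{\abs u}\qquad\text{and}\qquad\int_0^{s_0}\mu\abs u=\int_{s_0}^\ell\mu\abs u .
\]
In particular $(\star)$ holds if, for each $a$, the projection of $q(a)$ on some line is strictly monotone.
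\end{enumerate}
\end{lemma}

\begin{proof}
A non-zero $\rho\in Y(\bar x)$ vanishes at no more than one point of $\Omega$. If $f$ is aligned with $\rho$, with the same sign $\sigma$ on all components, then $\scal f{\sigma\rho}=\RR(a;\sigma\rho)>0$ and $f$ is not balanced. Removing a point does not disconnect a sheet, which proves (i).

For a rod we may take $\bar x=q(a)$. The only remaining case is that $\rho$ is a multiple of $iu$ for an interior point $s_0$, with opposite signs on the two sides of $s_0$. The two identities are then the balance of forces and of torques. If $e\cdot q(a)$ is strictly increasing, the two sides of the first identity have components of opposite sign along $e$.
\end{proof}

Thus every embedded sheet satisfying (E2), (E3), (F) and (G) has a well-posed evolution for small $\epsilon$, whatever its geometry, its gait and its friction coefficient.

\begin{remark}[Hairs and scales]
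Theorem~\ref{th:exist} applies to
\[
\RR(a,x;v)=\int_\Omega\Psi(a,\xi,x,\nabla x;v)\dd\xi
\]
whenever $\Psi$ is convex and positively $1$-homogeneous in $v$, comparable to $\abs v$, and Lipschitz in $(a,x,\nabla x)$ with constant $C\abs v$. This includes snakes with different forward, backward and lateral coefficients. Uniqueness for such laws remains open.
\end{remark}

\section{Motility in the plane}

\subsection{The stiff limit}

Models with prescribed shape determine the motion by minimizing the dissipation among the velocities compatible with the change of shape. We now derive this rule from \eqref{eq:RIS}.

\begin{theorem}\label{th:limit}
Under the assumptions of Theorem~\ref{th:exist}, fix an input. Let $x_n$ be solutions for $\epsilon_n\to0$, with admissible initial points whose placements converge. Then a subsequence converges in $C([0,T];X)$ to a Lipschitz curve $x(t)=g(t)q(a(t))$ such that, for a.e.\ $t$,
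\begin{equation}\label{eq:kin}
\RR(a,x;\dot x)\le\RR(a,x;\dot x+\rho)\qquad\text{for every }\rho\in Y(x).
\end{equation}
If friction is isotropic and $(\star)$ holds, the whole sequence converges, and $g=(\theta,y)$ is determined by
\begin{equation}\label{eq:conn}
(\dot\theta,e^{-i\theta}\dot y)=\vm\Bigl(a,\frac{\mathrm d}{\mathrm dt}q(a)\Bigr),\qquad\vm(a,w):=\argmin_{(\alpha,b)\in\R\times\Cx}\RR\bigl(a;w+i\alpha q(a)+b\bigr).
\end{equation}
\end{theorem}

\begin{proof}
We need the following identity, proved below.

\begin{lemma}\label{lem:power}
Let $x$ be a solution satisfying \eqref{eq:apriori}, and let $\tilde q(t)\in Gq(a(t))$ be a Lipschitz curve. Using the placement, write $x=e^{i\theta}(\tilde q+z)+y$ with $\theta,y,z$ Lipschitz and $\norm z\le K\epsilon$. Then
\[
\int_{t'}^{t''}\RR(a,x;\dot x)\dd t=\int_{t'}^{t''}\scal f{e^{i\theta}\dot{\tilde q}}\dd t+O(\epsilon),
\]
where the constant depends only on the data, on $t''-t'$ and on the Lipschitz constant of $\tilde q$.
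\end{lemma}

By \eqref{eq:apriori}, the placements of the $x_n$ are equi-Lipschitz. Along a subsequence they converge uniformly to some $g=(\theta,y)$, so that $x_n\to x=gq(a)$. We may also assume that $f_n\to f$ weakly-$*$ in $L^\infty((0,T)\times\Omega)$. For a.e.\ $t$, the force $f(t)$ belongs to $\CC(a(t),x(t))$ and vanishes on $Y(x(t))$. Lower semicontinuity and the lemma, with $\tilde q=q(a)$, give
\[
\int_0^T\RR(a,x;\dot x)\dd t\le\int_0^T\scal f{e^{i\theta}\dot{\tilde q}}\dd t=\int_0^T\scal f{\dot x}\dd t .
\]
Hence $\RR(a,x;\dot x)=\scal f{\dot x}=\scal f{\dot x+\rho}\le\RR(a,x;\dot x+\rho)$ for a.e.\ $t$, which is \eqref{eq:kin}.

In the isotropic case, $\RR(a;\dot x)=\RR(a;\dot{\tilde q}+i\dot\theta\tilde q+e^{-i\theta}\dot y)$. By Remark~\ref{rem:star}, \eqref{eq:kin} reduces to \eqref{eq:conn}, which determines first $\theta$ and then $y$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:power}]
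Since $f$ vanishes on $Y(x)$,
\[
\RR(a,x;\dot x)=\scal f{e^{i\theta}\dot{\tilde q}}-\epsilon^{-1}\scal{D\EE(a,\tilde q+z)}{\dot z}.
\]
Consider
\[
\Phi(t,z)=\EE(a(t),\tilde q(t)+z)-\EE(a(t),\tilde q(t))=\int_0^1(1-s)\scal{\A(a(t),\tilde q(t)+sz)z}{z}\dd s .
\]
Both $\abs\Phi$ and the Lipschitz constant of $\Phi(\cdot,z)$ are $O(\norm z^2)$. Thus $\scal{D\EE(a,\tilde q+z)}{\dot z}=\frac{\mathrm d}{\mathrm dt}\Phi(t,z(t))+O(\epsilon^2)$, and the integral of this term is $O(\epsilon^2)$.
\end{proof}

\subsection{Periodic gaits}

\begin{theorem}\label{th:periodic}
Under the assumptions of Theorem~\ref{th:unique}, let friction be isotropic and let $\epsilon$ be small. For every $T$-periodic input there are a solution $x$ on $[0,+\infty)$ and $g\in G$ such that $x(t+T)=gx(t)$ for all $t\ge0$.
\end{theorem}

\begin{proof}
The problem is now invariant under $G$. Write $q=q(a(0))$ and $Z=Y(q)^\perp$, and let $S$ be the set of admissible initial points whose placement is the identity. Define $\Pi\colon S\to S$ by solving up to time $T$ and then applying the inverse of the final placement. By Theorem~\ref{th:unique}, $\Pi$ is continuous, and a fixed point of $\Pi$ gives the required solution. By Schauder's theorem, it suffices to show that $S$ is homeomorphic to a retract of
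\[
\CC_0=\Bigl\{f\in\CC(a(0)):\int_\Omega f=0\Bigr\},
\]
which is convex and compact in $X^*$.

By \eqref{eq:near}, the function $\EE(a(0),q+\cdot)$ is uniformly convex on the ball of radius $r$ of $Z$. So for $f\in\CC_0$ there is exactly one $z(f)$ in this ball such that $D\EE(a(0),q+z(f))+\epsilon f$ vanishes on $Z$. Both the size and the Lipschitz constant of the map $z$ are $O(\epsilon)$. Since $X=Z\oplus Y(q+z(f))$, the identity $D\EE(a(0),q+z(f))=-\epsilon f$ holds exactly when the torque
\[
\mathcal T(f)=\scal f{iq}+\scal f{iz(f)}
\]
vanishes. Therefore $f\mapsto q+z(f)$ is a homeomorphism from $\{\mathcal T=0\}$ onto $S$.

For a small constant $c>0$, the forces $f_\pm=\pm c\,iq$ belong to $\CC_0$, and $\pm\scal{f_\pm}{iq}>0$. The second term of $\mathcal T$ is $O(\epsilon)$, together with its Lipschitz constant. If $\mathcal T(f)\ge0$, then $\mathcal T$ decreases at a rate bounded away from zero along the segment from $f$ to $f_-$, and ends at a negative value. We map $f$ to the only zero of $\mathcal T$ on this segment. If $\mathcal T(f)\le0$ we use $f_+$ instead. This defines a continuous retraction of $\CC_0$ onto $\{\mathcal T=0\}$.
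\end{proof}

\subsection{Steering a crawler with two parameters}\label{sec:control}

Suppose that friction is isotropic, that $(\star)$ holds and that $P$ is an interval. Since $\vm(a,\cdot)$ is odd and homogeneous, the solution of \eqref{eq:conn} is then a function of the current value of $a$ alone. A closed input therefore produces a displacement that vanishes as $\epsilon\to0$. With one more parameter the crawler can go anywhere, using strides whose size does not depend on $\epsilon$.

\begin{theorem}\label{th:control}
Let $\Omega\subset\Cx$ be any rod or sheet, centred at the origin, and let $\iota$ be its inclusion in the plane. Let $\RR(v)=\norm v_1$. For every sufficiently small $\tau_0>0$ there is a family of natural shapes $q(a)$, $a\in P=[0,3]\times[-\tau_0,\tau_0]$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $q(0,0)=\iota$, and $\norm{q(a)-\iota}_{C^k}\le C_k\tau_0$ for every $k$.
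\item Take the energy \eqref{eq:metric} and $\epsilon$ sufficiently small. For every point $x_0$ admissible at $a=(0,0)$ and every $g_*\in G$, there is an input, starting and ending at $(0,0)$, such that the solution issuing from $x_0$ has final placement exactly $g_*$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: the shapes.} There is $C_0$ such that $\norm h_\infty\le C_0\norm h_1$ for all $h\in\Span_\Cx(1,x)$, whenever $x$ is uniformly close to $\iota$. Choose a smooth partition of unity $\chi_1,\dots,\chi_m$ on $\overline\Omega$ whose supports $S_l$ have measure at most $1/(4C_0)$. For such $h$,
\begin{equation}\label{eq:anchor}
\int_{S_l}\abs h\le\tfrac14\norm h_1 .
\end{equation}
For $s\in[0,1]$, let $\chi^s$ be the piecewise affine interpolation of the values $\chi^{l/m}=\chi_1+\dots+\chi_l$. Thus $\chi^0=0$ and $\chi^1=1$. Consider the rigid motions
\[
g^1_\tau\zeta=\zeta+\tau,\qquad g^2_\tau\zeta=\zeta+i\tau,\qquad g^3_\tau\zeta=e^{i\tau}\zeta .
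\]
For $j=1,2,3$ set
\[
\tilde q^j(s,\tau)=\iota+\chi^s\,(g^j_\tau\iota-\iota),
\]
and let $q(j-1+s,\tau)$ be $(g^j_{s\tau})^{-1}\tilde q^j(s,\tau)$ minus its mean value. Then $q=\iota$ whenever the first parameter is an integer. So $q$ is well defined and Lipschitz on $P$, and it satisfies (i). For small $\tau_0$ these shapes are embeddings, and graphs in the case of a rod. By Section~\ref{sec:cont}, Theorem~\ref{th:unique} applies.

\emph{Step 2: one stride.} Given $\boldsymbol\tau=(\tau_1,\tau_2,\tau_3)\in[-\tau_0,\tau_0]^3$, let the input follow the polygon with vertices
\[
(0,0),\ (0,\tau_1),\ (1,\tau_1),\ (1,\tau_2),\ (2,\tau_2),\ (2,\tau_3),\ (3,\tau_3),\ (3,0),\ (0,0),
\]
spending three time units on each side. We claim that, if the initial placement is $g$, the final state satisfies
\begin{equation}\label{eq:stride}
\norm{x(T)-g\,g^1_{\tau_1}g^2_{\tau_2}g^3_{\tau_3}\iota}\le C\epsilon ,
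\end{equation}
uniformly with respect to $\boldsymbol\tau$ and to the admissible initial point.

On five of the sides the natural shape is constantly $\iota$, and the crawler does not move. Split each of the other three into $m$ equal time intervals. On such an interval $[t',t'']$, the curve $\tilde q=\tilde q^j(s(t),\tau_j)$ is affine in time, and its increment $u=\tilde q(t'')-\tilde q(t')$ is supported in some $S_l$. It suffices to show that, for any $g'\in G$,
\[
x(t')=g'\tilde q(t')+O(\epsilon)\qquad\Longrightarrow\qquad x(t'')=g'\tilde q(t'')+O(\epsilon).
\]
By invariance we may take $g'$ to be the identity. By \eqref{eq:apriori}, $x(t'')=\tilde q(t'')+h+O(\epsilon)$ for some $h\in\Span_\Cx(1,\tilde q(t''))$. Lemma~\ref{lem:power} and $\abs f\le1$ give
\[
\norm{u+h}_1\le\int_{t'}^{t''}\norm{\dot x}_1\dd t+C\epsilon\le\norm u_1+C\epsilon .
\]
On the other hand, by \eqref{eq:anchor},
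\[
\norm{u+h}_1\ge\norm u_1+\norm h_1-2\int_{S_l}\abs h\ge\norm u_1+\tfrac12\norm h_1 .
\]
Hence $\norm h\le C\norm h_1\le C\epsilon$. Since $\tilde q^j(0,\tau)=\iota$ and $\tilde q^j(1,\tau)=g^j_\tau\iota$, applying this $3m$ times proves \eqref{eq:stride}.

\emph{Step 3: exact placement.} Write the final placement as the product of $g$ and $(\theta,y)$, with $\theta$ close to zero, and set $H(\boldsymbol\tau)=(\operatorname{Re}y,\operatorname{Im}y,\theta)$. By Theorem~\ref{th:unique}, $H$ is continuous. By \eqref{eq:stride}, $\abs{H(\boldsymbol\tau)-\boldsymbol\tau}\le\tau_0/2$ for small $\epsilon$.

For $\boldsymbol\tau_*\in[-\tau_0/2,\tau_0/2]^3$, the map $\boldsymbol\tau\mapsto\boldsymbol\tau_*+\boldsymbol\tau-H(\boldsymbol\tau)$ sends the cube $[-\tau_0,\tau_0]^3$ into itself. By Brouwer's theorem, $H$ attains the value $\boldsymbol\tau_*$. So, from any admissible state, one stride realizes exactly any displacement in a fixed neighbourhood of the identity of $G$, and it ends in an admissible state. Since $G$ is connected, every element of $G$ is a finite product of elements of that neighbourhood.
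\end{proof}

\end{document}
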